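\documentclass[twocolumn,amssymb]{revtex4}
\usepackage{amsmath}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\var}{var}
\newcommand{\ep}{\dot e_p}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{An Optimal Thermodynamic Inequality: Current Precision, State Lifetimes, and Entropy Production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inequality $2V^2/A\le\ep$ between current, activity, and entropy production describes the kinetics of a Markov jump process only through its mean jump rate. So does its sharp extension, the thermodynamic--kinetic uncertainty relation. We derive an inequality, valid under arbitrary driving, that contains both and resolves the lifetime of every state. In a steady state it gives the exact lower limit of the long-time relative variance of a current at given entropy production rate and given distribution of lifetimes. Explicit rings approach this limit, so no bound built from these data can be better. A closed-form version replaces the activity by the inverse mean residual time. It strengthens both the thermodynamic--kinetic and the clock uncertainty relation, and the dissipation it certifies can exceed that of the former by an arbitrarily large factor. We also obtain bounds for finite observation times, for large deviations, and for the performance of engines and refrigerators.
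\end{abstract}

\maketitle

{\it Introduction.\textemdash}
Uncertainty relations limit how regular a current can be in a small nonequilibrium system. For a steady-state current $X_t$ with mean rate $V\neq0$, the fluctuations are measured by
\begin{equation}
u_t:=\frac{\Var X_t}{V^2t},\qquad u:=\lim_{t\to\infty}u_t .
\end{equation}
The thermodynamic uncertainty relation (TUR) states that $u_t\ge2/\ep$, where $\ep$ is the entropy production rate and $k_B=1$~\cite{BS,GHPE,HG}. The kinetic uncertainty relation states that $u_t\ge1/A$, where the activity $A$ is the mean number of jumps per unit time~\cite{Garrahan,DTB}.

Brownian motors that hop between potential wells are subject to both constraints. For such systems Taye~\cite{Taye} put forward the instantaneous inequality
\begin{equation}
2V^2/A\le\ep ,
\label{taye}
\end{equation}
with $V$ the net rate of steps along a cycle. The same inequality underlies the speed limit of Ref.~\cite{SFS}. Its sharp form is known~\cite{VVH,Lee}, and follows at short times from the thermodynamic--kinetic uncertainty relation (TKUR) of Vo, Van Vu, and Hasegawa~\cite{VVH}. In terms of
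\begin{equation}
\ell(z):=2\sqrt z\artanh\sqrt z=\int_0^1\frac{2z\,dx}{1-x^2z},
\label{ell}
\end{equation}
the sharp form and the steady-state TKUR read
\begin{equation}
\ep\ge A\,\ell\Big(\frac{V^2}{A^2}\Big),\qquad
\ep\ge A\,\ell\Big(\frac1{Au_t}\Big).
\label{known}
\end{equation}
A uniform biased walk saturates both, so neither can be improved in the same variables.

The wells of a ratchet, however, have different depths, and its states have different lifetimes $\tau_i$. Prech {\it et al.}~\cite{Prech} and Macieszczak~\cite{Mac} proved the clock uncertainty relation (CUR), $u\ge\T$. Here $\T:=\av\tau\ge1/A$ is the mean residual time, and $\av f:=\sum_ip_if_i$ is the average over states. The CUR has been extended to processes with memory~\cite{ZL}, but it takes no account of dissipation. Other refinements of the TUR require edge-resolved fluxes~\cite{Shiraishi,vdM} or the statistics of further counting variables~\cite{PC,BSM}. To our knowledge, two questions have remained open. Can $1/\T$ replace $A$ in the TKUR? What is the best precision compatible with a given dissipation and given lifetimes?

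We answer both questions. Our main result is that every steady-state current obeys
\begin{equation}
u\ge\U:=\min_{0<z_i<1}\Big\{\Big\langle\frac\tau z\Big\rangle:\ \Big\langle\frac{\ell(z)}\tau\Big\rangle\le\ep\Big\},
\label{main}
\end{equation}
and that $\U$ is the infimum of $u$ over all networks with the same $\ep$ and the same distribution of lifetimes. When only $\T$ is known, the sharp bound is
\begin{equation}
\ep\ge\frac1\T\,\ell\Big(\frac\T u\Big)=\frac2{\sqrt{u\T}}\artanh\sqrt{\frac\T u}.
\label{closed}
\end{equation}
It implies the CUR, and it is strictly stronger than the long-time TKUR unless all lifetimes coincide. We obtain Eq.~(\ref{main}) from an inequality for arbitrarily driven processes that also contains Eqs.~(\ref{taye}) and (\ref{known}).

{\it Lifetime-resolved scaling in discrete Brownian ratchets.\textemdash}
Let a particle hop on a finite connected graph, with rate $P_{ij}(t)$ from $i$ to $j$ and probabilities $p_i(t)>0$. The rates are continuous in time and positive in both directions on every edge. Parallel channels count as separate edges, and $\sum_{i>j}$ runs over edges. The escape rate is $\Gamma_i=\sum_jP_{ij}=1/\tau_i$. From the fluxes $q_{ij}=p_iP_{ij}$ we form the current, traffic, and bias of an edge,
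\[
J_{ij}=q_{ij}-q_{ji},\quad a_{ij}=q_{ij}+q_{ji},\quad r_{ij}=J_{ij}/a_{ij}.
\]
Then
\begin{equation}
A=\sum_{i>j}a_{ij}=\av\Gamma,\qquad \ep=\sum_{i>j}a_{ij}\,\ell(r_{ij}^2).
\end{equation}
For any state function $f$, the master equation gives
\begin{align}
\sum_{i>j}J_{ij}(f_i-f_j)&=-\sum_i\dot p_if_i,\nonumber\\
\sum_{i>j}a_{ij}(f_i+f_j)&=2\av{\Gamma f}+\sum_i\dot p_if_i .
\label{sums}
\end{align}
A current $X_t$ increases by $d_{ij}=-d_{ji}$ at each jump $i\to j$ in $[0,t]$, and its mean rate is $V=\sum_{i>j}d_{ij}J_{ij}$. We normalize $|d_{ij}|\le1$, which leaves $u_t$ unchanged and includes the cycle current of Eq.~(\ref{taye}).

We begin with the Cram\'er--Rao inequality for trajectories~\cite{Dechant,HV}. Multiply the rates by $1+\epsilon\xi_{ij}(s)$ and the initial probabilities by $1+\epsilon b_i$, with $\av b_0=0$. Then, at $\epsilon=0$,
\begin{equation}
\frac{(\partial_\epsilon\mathbb EX_t)^2}{\Var X_t}\le\av{b^2}_0+\int_0^tds\sum_{i\ne j}q_{ij}\xi_{ij}^2 .
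\label{CR}
\end{equation}
The choice $\xi_{ij}=g_i$ raises the energy of well $i$ by $\epsilon g_i$ in thermal units, at fixed barriers. The linearized equations for $p_i$ and $J_{ij}$ contain $\xi$ only through $q_{ij}\xi_{ij}-q_{ji}\xi_{ji}$. Hence the antisymmetric choice $\xi_{ij}=(q_{ij}g_i-q_{ji}g_j)/a_{ij}$ produces the same response, and it turns the integrand of Eq.~(\ref{CR}) into
\begin{equation}
Q(g):=\sum_{i>j}\frac{(q_{ij}g_i-q_{ji}g_j)^2}{a_{ij}} .
\end{equation}
This replacement is the device used for constant $g$ in Refs.~\cite{Shiraishi,VVH}; see Ref.~\cite{VVBS} for general fluctuation--response relations. With $\bar g=(g_i+g_j)/2$ and $\tilde g=(g_i-g_j)/2$ on each edge, $q_{ij}g_i-q_{ji}g_j=a_{ij}(r_{ij}\bar g+\tilde g)$, so that
\begin{equation}
Q=\sum_{i>j}\Big[a_{ij}\big(r_{ij}^2\bar g^2+\tilde g^2\big)+\tfrac12J_{ij}(g_i^2-g_j^2)\Big].
\label{Q}
\end{equation}

The difficulty is that $Q$ couples neighboring states, so it depends on the unknown network. The new step is to remove this coupling. For $c>0$ define
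\begin{equation}
\psi_c(g):=\max_{0\le z<1}\big[zg^2-c\,\ell(z)\big],\quad
\omega_c(g):=\psi_c(g)-g^2 .
\end{equation}
We claim that $\omega_c$ is convex for $g\ge\sqrt{2c}$. By Eq.~(\ref{ell}),
\[
\ell'(z)=\sum_{n\ge0}\frac{2n+2}{2n+1}\,z^n
\]
increases from $2$ to $\infty$. For $g\ge\sqrt{2c}$ the maximizer therefore solves $g^2=c\,\ell'(z)$ and increases with $g$. Since $\psi_c'=2gz$,
\begin{equation}
\omega_c'(g)=-2\sqrt{c\,(1-z)^2\ell'(z)} .
\end{equation}
The coefficients of $\ell'$ decrease with $n$, so all nonconstant coefficients of $(1-z)\ell'(z)$ are negative. This positive function is thus decreasing, and so is $(1-z)^2\ell'(z)$. Hence $\omega_c'$ increases, as claimed.

If all $g_i\ge\sqrt{2c}$, it follows on every edge that
\begin{align}
r_{ij}^2\bar g^2+\tilde g^2
&\le c\,\ell(r_{ij}^2)+\omega_c(\bar g)+\bar g^2+\tilde g^2\nonumber\\
&\le c\,\ell(r_{ij}^2)+\tfrac12\big[\psi_c(g_i)+\psi_c(g_j)\big],
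\end{align}
where we used $\bar g^2+\tilde g^2=(g_i^2+g_j^2)/2$. Summing with Eq.~(\ref{sums}) gives
\begin{equation}
Q(g)\le c\,\ep+\av{\Gamma\psi_c(g)}+\tfrac12\sum_i\dot p_i\,\omega_c(g_i).
\label{key}
\end{equation}
Let $R_g=\partial_\epsilon\mathbb EX_t$ be the response to $\xi_{ij}=g_i$ at fixed initial state. For every protocol, every $c>0$, and all time-independent $g_i\ge\sqrt{2c}$, we arrive at
\begin{equation}
\boxed{\begin{aligned}
\frac{R_g^2}{\Var X_t}\le{}&\int_0^tds\,\big[c\,\ep+\av{\Gamma\psi_c(g)}\big]\\
&+\tfrac12\big[\av{\omega_c(g)}_t-\av{\omega_c(g)}_0\big].
\end{aligned}}
\label{driven}
\end{equation}

The earlier inequalities correspond to constant $g$, for which the boundary term vanishes. In a short window $dt$ starting at any time, $R_g=gV\,dt$ and $\Var X\le A\,dt$ to leading order, so
\[
g^2V^2/A\le c\,\ep+A\,\psi_c(g).
\]
At the endpoint $g^2=2c$ we have $\psi_c=0$, which gives Eq.~(\ref{taye}). (The argument of Ref.~\cite{Taye} uses $(a-b)^2/a\le(a-b)\ln(a/b)$, which fails for $a<b$, but its conclusion stands.) The choice $g^2=c\,\ell'(V^2/A^2)$ gives the first of Eqs.~(\ref{known}). Optimizing a constant $g$ over a finite window gives the driven TKUR~\cite{VVH}. The gain comes from adapting $g_i$ to the lifetimes.

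{\it Optimal steady-state scaling and its saturation.\textemdash}
From now on the rates are constant, $p$ is stationary, and $V\ne0$, so that $\ep>0$. The rates $P_{ij}(1+\epsilon g_i)$ have a stationary distribution proportional to $p_i/(1+\epsilon g_i)$, in which every flux is multiplied by $1+\epsilon\av g+O(\epsilon^2)$. Starting from this distribution means $b_i=\av g-g_i$ and $\partial_\epsilon\mathbb EX_t=\av gVt$. With $\var g:=\av{g^2}-\av g^2$, Eq.~(\ref{CR}) becomes
\begin{equation}
\av g^2\le u_t\big[Q(g)+t^{-1}\var g\big]
\label{stat}
\end{equation}
for every real $g$.

The minimization in Eq.~(\ref{main}) is convex. Its Lagrange conditions are
\begin{equation}
z_i\sqrt{c\,\ell'(z_i)}=\tau_i,\qquad \av{\ell(z)/\tau}=\ep .
\label{KKT}
\end{equation}
As $c$ runs from $0$ to $\infty$, the solution $z_i$ of the first equation decreases continuously from $1$ to $0$. The second equation thus fixes a unique $c$, and the resulting $z_i$ are the minimizer. We take
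\[
g_i=\tau_i/z_i=\sqrt{c\,\ell'(z_i)}\ge\sqrt{2c}.
\]
Then $\av g=\U$ and $\Gamma_i\psi_c(g_i)=g_i-c\,\ell(z_i)/\tau_i$, so Eq.~(\ref{key}) gives $Q(g)\le\U$. Substitution in Eq.~(\ref{stat}) yields
\begin{equation}
\boxed{u_t\ge\frac{\U^2}{\U+t^{-1}\var(\tau/z)},\qquad u\ge\U .}
\label{opt}
\end{equation}
This proves Eq.~(\ref{main}). A uniform walk with lifetime $\tau$ and bias $\sqrt z$ has $u=\tau/z$ and $\ep=\ell(z)/\tau$. The bound therefore says that no network is more precise than a series of such walks among which the dissipation is shared optimally. By Eq.~(\ref{KKT}), the long-lived states receive the strongest bias.

We now show that $\U$ cannot be replaced by anything larger. Prescribe $\ep>0$ and finitely many lifetimes $\tau_k$ with weights $\pi_k>0$, $\sum_k\pi_k=1$. Let $z_k$ solve Eq.~(\ref{KKT}). For a large integer $n$, let segment $k$ be a path of $n_k=\lceil n\pi_k\sqrt{z_k}/\tau_k\rceil$ edges, each with traffic
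\[
a_k=\frac{\pi_k/\tau_k-2/n}{n_k}.
\]
Join the segments into a ring by junction edges of traffic $2/n$, and let every edge carry the current $J=y/n$, with $y$ near $1$. This defines forward and backward fluxes $(a\pm J)/2$. For a site $i$ of segment $k$ put
\[
p_i=\tau_k\,(q_{i,i+1}+q_{i,i-1}),\qquad P_{ij}=q_{ij}/p_i .
\]
The fluxes balance at every site, so $p$ is stationary. The sites of segment $k$ have lifetime $\tau_k$ and total probability $\tau_k(n_ka_k+2/n)=\pi_k$.

As $n\to\infty$, the bias in segment $k$ tends to $y\sqrt{z_k}$. The entropy production rate tends to $\sum_k\pi_k\ell(y^2z_k)/\tau_k$, which increases strictly with $y$ and has the prescribed value at $y=1$. By continuity we can choose $y=y_n\to1$ so that every large ring has exactly the prescribed $\ep$.

On this ring choose weights $d_i:=d_{i,i+1}$, leaving aside their normalization, such that
\begin{equation}
q_{i,i+1}d_i-q_{i,i-1}d_{i-1}=p_i .
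\label{rec}
\end{equation}
The drift of $X_t$ is then $1$ in every state, as for the optimal time estimator of Refs.~\cite{Prech,Mac}. Hence $X_t-t$ is a martingale, and
\begin{equation}
u_t=\sum_ia_{i,i+1}\,d_i^2\quad\text{for all }t.
\label{mart}
\end{equation}
For $s_i=q_{i,i+1}d_i$, Eq.~(\ref{rec}) reads $s_i=p_i+\lambda_is_{i-1}$, where $\lambda_i=q_{i,i-1}/q_{i-1,i}$ is bounded away from $1$ uniformly in $n$. There is thus a unique periodic solution, with $s_i=O(1/n)$ and $d_i=O(1)$. Inside segment $k$ the coefficients are constant, so $d_i$ approaches the fixed point $\tau_ka_k/J$ geometrically, and this fixed point tends to $\tau_k/\sqrt{z_k}$. The junctions and the geometric transients contribute $O(1/n)$ to Eq.~(\ref{mart}). Therefore
\begin{equation}
u\to\sum_k\frac{\pi_k}{\tau_k}\,\frac{\tau_k^2}{z_k}=\U .
\end{equation}
Every valid lower bound on $u$ that depends only on $\ep$ and on the distribution of lifetimes is consequently implied by Eq.~(\ref{main}). This includes all bounds in terms of $\ep$, $A$, $\T$, higher moments of $\Gamma$, or its extreme values.

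{\it Other scaling relations: residual time and finite observation windows.\textemdash}
A closed form valid at all times involves
\begin{equation}
\T_t:=\frac{\av{(1+t\Gamma)^{-1}}}{\av{\Gamma(1+t\Gamma)^{-1}}},
\end{equation}
which interpolates between $\T_0=1/A$ and $\T_\infty=\T$. Its inverse is an average of $\Gamma$ with extra weight on the slow states. Thus $\T_t>1/A$ for all $t>0$, unless all lifetimes coincide. The function $h_i=(t+\T_t)/(1+t\Gamma_i)$ satisfies
\begin{equation}
\av h=\av{\Gamma h^2}+t^{-1}\var h=\T_t .
\label{h}
\end{equation}
For $0\le\beta\le1$ we also define
\begin{equation}
K_\beta:=\sum_{i>j}\frac{a_{ij}r_{ij}^2}{1-\beta r_{ij}^2},\qquad
\ep=2\int_0^1K_{x^2}\,dx ,
\label{K}
\end{equation}
where the second relation follows from Eq.~(\ref{ell}).

Take $g=\alpha+\beta h$ with $\alpha$ constant. On each edge,
\[
r^2(\alpha+\beta\bar h)^2\le\frac{\alpha^2r^2}{1-\beta r^2}+\beta\bar h^2 ,
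\]
because the difference of the two sides is $\beta[(1-\beta r^2)\bar h-\alpha r^2]^2/(1-\beta r^2)$. Using $\beta^2\le\beta$ and Eqs.~(\ref{sums}) and (\ref{Q}), we find $Q(g)\le\alpha^2K_\beta+\beta\av{\Gamma h^2}$. Since $2\av g-u_t\le\av g^2/u_t$, Eqs.~(\ref{stat}) and (\ref{h}) give
\[
u_t\ge2\alpha-\alpha^2K_\beta+\beta\T_t .
\]
The choice $\alpha=1/K_\beta$ shows that $u_t>\T_t$ and
\begin{equation}
K_\beta\ge\frac1{u_t-\beta\T_t}.
\end{equation}
In addition, $\sum_{i>j}a_{ij}|r_{ij}|\ge|V|$, and $r^2/(1-\beta r^2)$ is convex and increasing on $[0,1)$. Jensen's inequality therefore gives $K_\beta\ge AV^2/(A^2-\beta V^2)$. Inserting both estimates in Eq.~(\ref{K}), we obtain for every $t>0$
\begin{equation}
\boxed{\ep\ge2\int_0^1\!dx\,\max\Big\{\frac{AV^2}{A^2-x^2V^2},\frac1{u_t-x^2\T_t}\Big\}.}
\label{finite}
\end{equation}

The first entry alone gives $A\ell(V^2/A^2)\ge2V^2/A$. The second alone gives
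\begin{equation}
\ep\ge\frac1{\T_t}\,\ell\Big(\frac{\T_t}{u_t}\Big),
\end{equation}
which becomes Eq.~(\ref{closed}) as $t\to\infty$. Replacing $\T_t$ in the integrand by the smaller values $1/A$ and $0$ returns the TKUR and the TUR, respectively. The improvement over the TKUR is thus strict at every $t>0$ whenever two lifetimes differ. Uniform walks saturate Eq.~(\ref{closed}) for every pair $(\T,\ep)$.

Jensen's inequality in $x$ turns Eq.~(\ref{closed}) into $u\ge2/\ep+\T/3$, and the saturating rings transfer this bound to $\U$. Conversely, $z_i=\tau_i/(\tau_i+2/\ep)$ is admissible in Eq.~(\ref{main}), because $\ell(z)\le2z/(1-z)$. Hence
\begin{equation}
\frac2\ep+\frac\T3\le\U\le\frac2\ep+\T .
\label{sandwich}
\end{equation}
The thermodynamic and kinetic contributions to the noise therefore add, whereas the TUR and the CUR together guarantee only the larger of the two. In terms of $u$, the gain is at most a factor of two. In terms of the dissipation that can be inferred, it is unbounded.

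A three-state motor shows this. Let $P_{i,i\pm1}=(1\pm r)/(2\tau_i)$, with $0<r<1$ and lifetimes that are not all equal. Every edge has traffic $A/3$ and bias $r$, so $\ep=A\ell(r^2)$. On a ring all currents with $V\ne0$ share the same $u$, since they are proportional up to bounded terms. Equation~(\ref{rec}) becomes $\frac{1+r}2d_i-\frac{1-r}2d_{i-1}=\tau_i$. Its Fourier multiplier has squared modulus $r^2$ on the constant mode and $(3+r^2)/4$ on the other two, so Eq.~(\ref{mart}) gives
\begin{equation}
u=\frac1{Ar^2}+\frac4{3+r^2}\Big(\T-\frac1A\Big).
\end{equation}
Let $r\to1$ at fixed lifetimes. Then $\ep\simeq A\ln[1/(1-r)]$ diverges and $u-\T$ vanishes linearly in $1-r$. The estimate (\ref{taye}) stays below $2A$, and the long-time TKUR estimate tends to the finite value $A\ell[1/(A\T)]$. Both capture a vanishing fraction of $\ep$. Equation~(\ref{closed}) grows as $\T^{-1}\ln[1/(1-r)]$ and captures the fraction $1/(A\T)$. It does so even for the current through a single edge, for which the first of Eqs.~(\ref{known}) also stays finite. (That inequality is exact in this model if all three edges are counted.)

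{\it Scaling relations for large fluctuations.\textemdash}
The decoupling extends beyond the variance. Let $I$ be the large-deviation rate function of $X_t/t$. We use the following consequence of the joint large-deviation principle for densities and currents~\cite{MN,BFG}. For every positive probability vector $\hat p$ and every divergence-free current $\hat J$,
\begin{equation}
I\Big(\sum_{i>j}d_{ij}\hat J_{ij}\Big)\le\sum_{i>j}\Phi(\hat J_{ij};\hat p_iP_{ij},\hat p_jP_{ji}),
\label{L25}
\end{equation}
where, with $S=\sqrt{J^2+4xy}$,
\[
\Phi(J;x,y)=x+y-S+J\artanh\frac JS-\frac J2\ln\frac xy .
\]
For $w>0$, $c>0$, and $m:=\sqrt{r^2+(1-r^2)w^2}$, define
\begin{align}
\varphi(w,r)&:=w-m+r\Big[\artanh\frac rm-\artanh r\Big],\nonumber\\
\chi_c(w)&:=\sup_{0\le r<1}\big[\varphi(w,r)-c\,\ell(r^2)\big].
\end{align}
Fix $\kappa>0$ and take $\hat J=\kappa J$ and $\hat p_i=\kappa p_iw_i$, with $\av w=1/\kappa$. Terms of the form $J_{ij}(f_i-f_j)$ sum to zero by Eq.~(\ref{sums}). With $w_{ij}=\sqrt{w_iw_j}$, Eq.~(\ref{L25}) becomes
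\begin{equation}
\frac{I(\kappa V)}\kappa\le\sum_{i>j}a_{ij}\Big[\varphi(w_{ij},|r_{ij}|)-w_{ij}+\frac{w_i+w_j}2\Big].
\label{edgeLD}
\end{equation}
To separate the states, we need $\chi_c(w)-w$ to be convex in $\ln w$.

Put $N(r,m)=\artanh(r/m)+mr/(1-r^2)$ and $F(r,m)=N(r,m)/N(r,1)$. Differentiation gives $\partial_w\varphi=1-m/w$ and, at fixed $w$,
\begin{align*}
\frac d{dr}\big[\varphi-c\,\ell(r^2)\big]&=N(r,1)\,\big[F-1-2c\big],\\
\frac d{dr}N(r,m)&=\frac{m+1/m}{(1-r^2)^2}.
\end{align*}
By the last line, $F$ is the average of $(m+1/m)/2$ over $[0,r]$ with weight $(1-r^2)^{-2}$. As $r$ grows, $m$ moves monotonically from $w$ to $1$. For $w\ne1$ we thus have $(\partial_rF)_w<0$, and $F$ falls from $(w+1/w)/2$ to $1$.

Let $w_-<1<w_+$ solve $(w+1/w)/2=1+2c$. On $[w_-,w_+]$ the maximizer in $\chi_c$ is $r=0$, and $\chi_c=0$. Outside this interval it is the unique root $r>0$ of $F=1+2c$. Thus $\chi_c$ is differentiable with $\chi_c'=1-m/w$, which is negative for $w<w_-$ and positive for $w>w_+$. Along the maximizer, implicit differentiation gives
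\begin{equation}
\frac{dm}{dw}=\frac{(\partial_wm)_r\,(\partial_rF)_m}{(\partial_rF)_w}.
\end{equation}
At fixed $m$, the coefficients of $r^{k-1}$, $k=2,4,\dots$, in $N(r,m)$ and $N(r,1)$ are positive and have the ratio $m[1+(m^{-k}-1)/k]$. This ratio increases with $k$ because $m^{-k}$ is convex in $k$. A quotient of two power series with positive coefficients and increasing coefficient ratio is increasing~\cite{BK}, so $(\partial_rF)_m\ge0$. Since $(\partial_wm)_r>0$, we conclude that $dm/dw\le0$. Finally $d(\chi_c-w)/d\ln w=-m$, which proves the required convexity on each of the branches $w<w_-$ and $w>w_+$.

Now let $w$ minimize $\av{\Gamma\chi_c(w)}$ subject to $\av w=1/\kappa$. A positive minimizer exists because $\chi_c\to\infty$ as $w\to0$. At the minimum, $\Gamma_i\chi_c'(w_i)$ is independent of $i$, so the $w_i$ lie either all on one branch or all in $[w_-,w_+]$. In the second case the constant $w_i=1/\kappa$ is also a minimizer, and we use it instead. In both cases the bracket in Eq.~(\ref{edgeLD}) is at most $c\,\ell(r_{ij}^2)+[\chi_c(w_i)+\chi_c(w_j)]/2$. For all $\kappa,c>0$ we obtain
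\begin{equation}
\boxed{I(\kappa V)\le\kappa\Big[c\,\ep+\min_{\av w=1/\kappa}\av{\Gamma\chi_c(w)}\Big].}
\label{LD}
\end{equation}

Constant $w$ again returns the known results. The choice $c=(\kappa-1)^2/(4\kappa)$ gives the parabolic bound $(\kappa-1)^2\ep/4$~\cite{GHPE,PBS}. The limit $c\to0$ gives the activity bound $A(\kappa\ln\kappa-\kappa+1)$~\cite{PBS,Garrahan}. For intermediate $c$ and unequal lifetimes, constant $w$ is not the minimizer, so resolving the lifetimes lowers the bound strictly.

{\it Scaling relations for engines and refrigerators.\textemdash}
Let $\mathcal B$ denote the right-hand side of Eq.~(\ref{finite}) for any current of a steady-state machine between baths at $T_h>T_c$. An engine with output power $\dot W$ and efficiency $\eta$ has $T_c\ep=\dot W(\eta_C/\eta-1)$, where $\eta_C=1-T_c/T_h$. A refrigerator with input power $\dot W$ has $T_h\ep=\dot W(1-\mathrm{COP}/\mathrm{COP}_C)$, where COP is the coefficient of performance and $\mathrm{COP}_C=T_c/(T_h-T_c)$. Therefore
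\begin{equation}
\frac\eta{\eta_C}\le\frac1{1+T_c\mathcal B/\dot W},\qquad
\frac{\mathrm{COP}}{\mathrm{COP}_C}\le1-\frac{T_h\mathcal B}{\dot W}.
\end{equation}
The engine bound tightens the trade-off of Pietzonka and Seifert~\cite{PS}, which has $2/u$ in place of $\mathcal B$. At fixed power and fixed $\T$, the efficiency must vanish as the precision approaches the clock limit $u=\T$. For unequal lifetimes, neither the TUR nor the TKUR implies this.

{\it Scaling toward continuum Brownian ratchets.\textemdash}
Discretize a periodic one-dimensional diffusion with smooth diffusivity $D(x)>0$ on a lattice of spacing $\Delta$, so that $\Gamma_i\simeq2D(x_i)/\Delta^2$. For the lattice model, Eq.~(\ref{sandwich}) gives
\begin{equation}
u\ge\frac2\ep+\frac{\Delta^2}6\av{D^{-1}}+o(\Delta^2).
\end{equation}
The correction to the TUR is dominated by the regions of slow diffusion. It vanishes as $\Delta\to0$, as it must, because a particle with constant drift and diffusivity saturates the TUR. In the same limit $\Delta^2A\to2\av D$, so Eq.~(\ref{taye}) becomes $v^2\le\av D\,\ep$ for the mean velocity $v$. The continuum activity must therefore be taken as $2\av D$, twice the value used in Ref.~\cite{Taye}.

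{\it Summary and conclusion.\textemdash}
The current--activity--dissipation inequality and the TKUR are the constant-$g$ cases of Eq.~(\ref{driven}), which holds under arbitrary driving. In a steady state, adapting $g$ to the lifetimes determines the smallest long-time variance compatible with a given entropy production rate and lifetime distribution. The closed form (\ref{closed}) unifies and strengthens the TKUR and the CUR, and Eqs.~(\ref{finite}) and (\ref{LD}) carry the improvement to finite times and rare fluctuations. Optimality has been proved for the long-time variance, over networks of unrestricted size. We do not claim it for the finite-time and large-deviation bounds, and the optimum at a fixed number of states remains to be found.

\section*{Data Availability Statement}
All results are analytical, and no data were generated.

\end{document}
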